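\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\begin{document}

\title[Optimal (partial) transport to polygonal domains]
{A short proof of regularity for optimal (partial) transport to polygonal domains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Chen, Li and Liu showed that the singular set of the optimal map onto a non-convex polygon is a smooth curve outside a finite set, and that the same holds for the free boundary in partial transport. We give a short proof of both theorems that uses no boundary estimates for the Monge--Amp\`ere equation. Along an edge of the target, the transport map and the curve are the real and imaginary parts of one holomorphic function, so the map is as regular as the curve. Since the map determines the normal, the curve is smooth. The same function shows that the curve is real analytic.
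\end{abstract}

\maketitle

\section{Introduction}

Fix bounded domains $\Omega,\Omega^*\subset\R^2$ and a mass $0<m\le\min\{|\Omega|,|\Omega^*|\}$. Consider the non-negative measures $\gamma$ on $\R^2\times\R^2$ of total mass $m$ whose marginals are dominated by $\chi_\Omega$ and $\chi_{\Omega^*}$. An \emph{optimal plan} is one that minimizes
\[
\int_{\R^2\times\R^2}|x-y|^2\,d\gamma(x,y).
\]
We call $\Omega^*$ \emph{polygonal} if its boundary consists of finitely many disjoint simple closed polygonal curves. In particular, holes are allowed.

In the complete problem, $m=|\Omega|=|\Omega^*|$, Brenier \cite{Br} showed that the optimal plan is induced by the gradient of a convex function $u:\R^2\to\R$ with
\begin{equation}\label{eq:brenier}
(Du)_\sharp\chi_\Omega=\chi_{\Omega^*}.
\end{equation}
For a non-convex target, the \emph{singular set}
\[
A:=\{x\in\Omega: u\text{ is not differentiable at }x\}
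\]
can be non-empty \cite{C92}. Its structure in the plane was studied by Yu \cite{Yu} and Figalli \cite{F10}, and the case of separated target components by Kitagawa and McCann \cite{KM} and by Chen and Liu \cite{CL}. For polygonal targets, McCann and Rakshit \cite{McR} recently bounded its length. The first result that we reprove is due to Chen, Li and Liu \cite[Theorem 1.1]{CLL}.

\begin{theorem}\label{thm:complete}
Let $\Omega$ be a bounded domain, let $\Omega^*$ be a non-convex polygonal domain of the same area, and let $u$ be a convex solution of \eqref{eq:brenier}. There is a finite set $\Sigma\subset A$ such that $A$ is a smooth curve near each point of $A\setminus\Sigma$. Each point of $\Sigma$ is either isolated in $A$, or has a neighbourhood in which $A$ is a finite union of Lipschitz curves issuing from that point.
\end{theorem}

In the partial problem, $m<\min\{|\Omega|,|\Omega^*|\}$, suppose that a line separates the two domains. Caffarelli and McCann \cite{CM} showed that the optimal plan is unique and moves an open \emph{active region} $U\subset\Omega$ onto an open set $V\subset\Omega^*$. The \emph{free boundary} is $\F:=\partial U\cap\Omega$. The second result is \cite[Theorem 1.2]{CLL}.

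\begin{theorem}\label{thm:partial}
Let $\Omega$ be a bounded domain and $\Omega^*$ a non-convex polygonal domain, separated by a line, and let $0<m<\min\{|\Omega|,|\Omega^*|\}$. Then $\F$ is a smooth curve near all but finitely many of its points.
\end{theorem}

The proof in \cite{CLL} localizes centred sections and obtains a $C^{1,\beta}$ estimate from \cite{CM}. It then uses \cite{C96,CLW} to get uniform density and a $C^{1,1-\epsilon}$ estimate, reaches $C^{2,\alpha}$ by a perturbation argument, and ends with Schauder theory. The recent extension to all dimensions \cite{CLLLW} treats a flat facet in the same way.

We replace this whole chain by one observation. Suppose that the curve is the graph $x_2=g(x_1)$ and that, from one side, its point $(t,g(t))$ is sent to the point $(p(t),0)$ of a horizontal edge. Then
\begin{equation}\label{eq:idea}
p(t)+ig(t)\quad\text{is the boundary value of a holomorphic function.}
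\end{equation}
By Privalov's theorem, $g\in C^{k,\alpha}$ implies $p\in C^{k,\alpha}$. The normal to the curve is the jump of the transport map, so $g\in C^{k+1,\alpha}$, and we can repeat. To start, we need only that the curve is $C^1$, which follows from convexity. The only Monge--Amp\`ere theory we quote is the classical interior theory in the plane.

The function in \eqref{eq:idea} comes from the partial Legendre transform, whose use for $\det D^2u=1$ goes back at least to J\"orgens \cite{Jo}. Jhaveri \cite{Jh} and Mooney and Rakshit \cite{MR} applied the transform to boundary questions in optimal transport. Closest to our method is the work of Rakshit and Sen \cite{RS}, who call this function the holomorphic generator. They use it to construct, characterize and perturb planar optimal maps, and to build examples with a prescribed analytic singular curve. Our contribution is to apply it along an edge to a solution with no a priori boundary regularity. The classification of points by the edges their subdifferentials touch, and the splitting of $u$ into local branches, follow \cite{CLL,KM}.

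\begin{remark}
The argument uses constant densities and straight edges, as in the two theorems. It does not address the variable densities or curved edges mentioned in the remarks of \cite{CLL}. On the other hand, it shows with little extra work that the curves are real analytic, which appears to be new.
\end{remark}

Section \ref{sec:prelim} collects elementary facts, and Section \ref{sec:edge} establishes \eqref{eq:idea}. Theorems \ref{thm:complete} and \ref{thm:partial} are proved in Sections \ref{sec:complete} and \ref{sec:partial}. Section \ref{sec:analytic}, which is not needed for them, proves analyticity. The Appendix derives the form of duality used for the partial problem.

\section{Preliminaries}\label{sec:prelim}

We use two classical theorems.

\smallskip
\noindent\textbf{Interior regularity in the plane} \cite[Chapters 2 and 3]{Fbook}. \emph{Let $f$ be convex in a disc $D\subset\R^2$. If $|\partial f(K)|\ge|K|$ for all compact $K\subset D$, then $f$ is not affine on any segment in $D$. If equality holds for all such $K$, then $f$ is smooth and $\det D^2f=1$.}

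\smallskip
\noindent\textbf{Privalov's theorem.} \emph{Let $F$ be continuous on $\{|\zeta|<\delta,\ \Imag\zeta\ge0\}$ and holomorphic in the interior. If $\Imag F$ is of class $C^{k,\alpha}$ on $(-\delta,\delta)$, where $k\ge0$ and $0<\alpha<1$, then $F$ is locally of class $C^{k,\alpha}$ up to this interval.}

\smallskip
This is the local form of the H\"older estimate for Cauchy integrals \cite[Chapter 2]{Mu}. Indeed, if $\eta$ is a cut-off function, then $F-\frac1\pi\int\frac{\eta(t)\Imag F(t)}{t-\zeta}\,dt$ extends by Schwarz reflection across any interval where $\eta=1$.

In this section and the next, $Y\subset\R^2$ is any bounded open set and $u:\R^2\to\R$ is convex, with
\begin{equation}\label{eq:push}
(Du)_\sharp\chi_\Omega=\chi_Y.
\end{equation}
We may translate $x$ and $y$ separately, and apply the same orthogonal map to both. Let $v$ be the Legendre transform of $u$, so that
\[
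y\in\partial u(x)\iff x\in\partial v(y)\iff u(x)+v(y)=x\cdot y.
\]
Set
\[
T(x):=\partial u(x)\cap\overline Y\quad(x\in\Omega),\qquad W:=\bigcup_{x\in\Omega}T(x).
\]
The following facts are well known; compare \cite{F10,FK}.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(i)] $\partial u(x)=\conv T(x)$ for $x\in\Omega$.
\item[(ii)] $\partial u(x)\cap\partial u(x')=\emptyset$ for $x\in\Omega$ and $x'\in\R^2\setminus\{x\}$.
\item[(iii)] $v$ is finite on $\overline Y$, the set $W$ is relatively open in $\overline Y$, and the map $S:W\to\Omega$ defined by $y\in T(S(y))$ is continuous.
\item[(iv)] $|S(K)|=|K|$ for compact $K\subset W\cap Y$. In $W\cap Y$ the function $v$ is smooth, $Dv=S$ and $\det D^2v=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The gradient of $u$ is continuous on the set where it exists, and lies in $Y$ almost everywhere in $\Omega$. So all its values in $\Omega$ lie in $\overline Y$. The set $\partial u(x)$ is the convex hull of the limits of gradients at points tending to $x$ \cite[Theorem 25.6]{Ro}.

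(ii) By \eqref{eq:push}, $|\partial u(K)|\ge|K|$ for compact $K\subset\Omega$, so $u$ is not affine on any segment in $\Omega$. A common subgradient would make $u$ affine on $[x,x']$.

(iii) The compact set $\partial u(\overline\Omega)$ contains almost all of $Y$, hence all of $\overline Y$. Thus $v$ is finite there. Let $y_k\in\overline Y$ tend to $y\in T(x)$, and choose $x_k\in\overline\Omega$ with $y_k\in\partial u(x_k)$. Any limit point $x'$ of $x_k$ has $y\in\partial u(x')$, so $x'=x$ by (ii). Hence $x_k\to x$, and $x_k\in\Omega$ for large $k$.

(iv) The set $S(K)$ differs from $\Omega\cap(Du)^{-1}(K)$ by a null set, so it has measure $|K|$. By (ii), $\partial v(y)=\{S(y)\}$ on $W$. Now apply interior regularity.
\end{proof}

The next lemma is a one-sided form of Alexandrov's strict convexity argument; compare \cite[Lemma 6.1]{MR}.

\begin{lemma}\label{lem:segment}
For $x\in\Omega$, the set $\partial u(x)$ contains no side of an open rectangle lying in $Y$. In particular, if $u$ is not differentiable at $x$, then $\partial u(x)\cap Y=\emptyset$.
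\end{lemma}

\begin{proof}
Suppose it does. We may take $x=0$, the side to be $I=[-2r,2r]\times\{0\}$, and the rectangle to lie above $I$. Then $I\subset W$ and $S=0$ on $I$. Given $\epsilon>0$, Lemma \ref{lem:basic}(iii) shows that for small $h$ the set $K=[-r,r]\times[h/2,h]$ lies in $W\cap Y$, with $|S|\le\epsilon$ on $K$. For $y\in K$, monotonicity of $\partial u$ gives $S(y)\cdot(y\pm2re_1)\ge0$, and so
\[
r|S_1(y)|\le S_2(y)\,y_2\le\epsilon h.
\]
Therefore $S(K)\subset[-\epsilon h/r,\epsilon h/r]\times[0,\epsilon]$, and $rh=|S(K)|\le2\epsilon^2h/r$. This is false for small $\epsilon$.

For the last assertion, a convex set that meets $Y$ and is not a point contains a segment in $Y$.
\end{proof}

We shall use the following standard fact about envelopes. Let $f(x)=\max_{y\in K}(x\cdot y-\theta(y))$, with $K$ compact and $\theta$ finite and lower semicontinuous. If the maximum at $x$ is attained at a single point $y$, then maximizers at nearby points tend to $y$. Hence
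\begin{equation}\label{eq:envelope}
f\text{ is differentiable at }x,\qquad Df(x)=y.
\end{equation}
We also need a simple implicit function theorem, in the spirit of \cite{KM}.

\begin{lemma}\label{lem:implicit}
Let $f_1,f_2$ be convex on $\R^2$ and differentiable at $x_0$, with equal values and different gradients there. For every small disc $B$ centred at $x_0$, the set $\Gamma=\{f_1=f_2\}\cap B$ is a Lipschitz graph over an open interval. If $f_1,f_2$ are differentiable at every point of $\Gamma$, then $\Gamma$ is a $C^1$ curve with normal $Df_1-Df_2$.
\end{lemma}

\begin{proof}
Put $f=f_1-f_2$ and normalize so that $x_0=0$ and $Df(0)=e_2$. By upper semicontinuity of subdifferentials, $f-x_2$ has Lipschitz constant at most $1/4$ near $0$. So $\{f=0\}$ is locally a graph $x_2=g(x_1)$, with $g(0)=0$ and Lipschitz constant at most $1/3$. Since $t^2+g(t)^2$ increases with $|t|$ on each side of $0$, the graph meets $B$ over an interval. Under the last hypothesis, $g'=-\partial_1f/\partial_2f$ at every point of $\Gamma$. This is continuous, because the gradient of a convex function is continuous on the set where it exists.
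\end{proof}

The exceptional points will be counted by Euler's formula.

\begin{lemma}\label{lem:count}
Let $G$ be a finite union of polygonal domains with disjoint closures, having $N$ edges in all. Let $K_1,\dots,K_n$ be disjoint convex sets that miss $G$ and its vertices. If each $K_j$ meets at least three edges, and meets no edge in more than one point, then $n\le2N-4$.
\end{lemma}

\begin{proof}
Choose three points of $K_j\cap\partial G$. They are not collinear, since a segment passing through an interior point of an edge either runs along the edge or enters $G$. Join them by segments to their centroid $c_j$. On each edge $e$ erect a thin triangle inside $G$, so that the triangles are disjoint apart from their bases. Join its apex $o_e$ to the chosen points on $e$. We have drawn, without crossings, a simple bipartite graph with the $n+N$ vertices $c_j,o_e$ and with $3n$ edges. By Euler's formula, $3n\le2(n+N)-4$.
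\end{proof}

\section{Regularity along an edge}\label{sec:edge}

Let $x_0\in\Omega$ and $a\in\partial u(x_0)$, and suppose that $Y$ contains an open half-disc centred at $a$. Let $J$ be its diameter, $\tau$ either unit vector along $J$, and $\nu$ the unit normal to $J$ pointing into the half-disc.

\begin{lemma}\label{lem:holo}
There is a function $F$, continuous on a half-disc $\{|\zeta|<\delta,\ \Imag\zeta\ge0\}$ and holomorphic in its interior, such that
\begin{equation}\label{eq:holo}
F\big(\tau\cdot(x-x_0)\big)=\tau\cdot(y-a)+i\,\nu\cdot(x-x_0)
\end{equation}
whenever $y\in J$ is close to $a$ and $x=S(y)$.
\end{lemma}

\begin{proof}
Take $x_0=a=0$, $\tau=e_1$ and $\nu=e_2$. By Lemma \ref{lem:basic}(iii), a small rectangle $Q=[-r,r]\times[0,r]$ lies in $W$. Define continuous maps $Q\to\C$ by
\[
\Phi(y):=S_1(y)+iy_2,\qquad\Psi(y):=y_1+iS_2(y).
\]

The function $S_1$ is strictly increasing on each horizontal segment of $Q$, including the bottom one. Indeed, it is non-decreasing because $v$ is convex. If it took the same value at two points $y,y'$ of such a segment, then $v(y')=v(y)+S(y)\cdot(y'-y)$. This would give $[y,y']\subset\partial u(S(y))$, contrary to Lemma \ref{lem:segment}.

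So $\Phi$ is injective, and is a homeomorphism of $Q$ onto its image. Since $S_1(-r,0)<0<S_1(r,0)$, the intermediate value theorem shows that the image contains a small half-disc $\{|\zeta|<\delta,\ \Imag\zeta\ge0\}$, whose interior comes from the interior of $Q$. On this half-disc put $F:=\Psi\circ\Phi^{-1}$. It is continuous and satisfies \eqref{eq:holo}.

In the interior of $Q$ we have $S=Dv$, so $\Phi$ is smooth with Jacobian $v_{11}>0$, and
\begin{align*}
d\Phi\wedge d\Psi
&=\big(v_{11}\,dy_1+(v_{12}+i)\,dy_2\big)\wedge\big((1+iv_{12})\,dy_1+iv_{22}\,dy_2\big)\\
&=i\,(\det D^2v-1)\,dy_1\wedge dy_2=0.
\end{align*}
Thus $d\zeta\wedge dF=0$, which is the Cauchy--Riemann equation.
\end{proof}

\begin{proposition}\label{prop:edge}
Let $\Gamma\subset\Omega$ be a $C^1$ curve through $x_0$ whose normal at $x_0$ is not parallel to $J$. Let $y:\Gamma\to J$ be continuous, with $y(x_0)=a$ and $y(x)\in\partial u(x)$. If $\Gamma$ is of class $C^{k,1/2}$ for some $k\ge0$, then $y$ is of class $C^{k,1/2}$ on $\Gamma$ near $x_0$.
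\end{proposition}

\begin{proof}
In the coordinates of the last proof, $\Gamma$ is locally a graph $x_2=g(x_1)$ with $g\in C^{k,1/2}$. Write $y(t,g(t))=(p(t),0)$. Since $S(y(x))=x$, formula \eqref{eq:holo} reads $F(t)=p(t)+ig(t)$ for small real $t$. By Privalov's theorem, $p\in C^{k,1/2}$ near $0$.
\end{proof}

\section{The singular set in complete transport}\label{sec:complete}

Assume the hypotheses of Theorem \ref{thm:complete}, take $Y=\Omega^*$, and let $N$ be the number of edges. By Lemma \ref{lem:basic}(i), a point $x\in\Omega$ lies in $A$ exactly when $T(x)$ has at least two points. By Lemma \ref{lem:segment}, for $x\in A$,
\begin{equation}\label{eq:contact}
\partial u(x)\text{ misses }\Omega^*\text{ and meets each closed edge in at most one point.}
\end{equation}
In particular, $T(x)$ is a finite subset of $\partial\Omega^*$. Define
\[
\Sigma:=\{x\in A: T(x)\text{ contains a vertex or has at least three points}\}.
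\]
The sets $\partial u(x)$ are disjoint, so at most $N$ of them contain a vertex. Lemma \ref{lem:count} applies to those of the remaining points of $\Sigma$. Hence
\begin{equation}\label{eq:finite}
\#\Sigma\le3N-4.
\end{equation}

Fix $x_0\in A$ and write $T(x_0)=\{a_1,\dots,a_l\}$. Choose small disjoint closed discs $D_j$ centred at $a_j$, each meeting only the edges that contain its centre. Define the convex functions
\[
u_j(x):=\max\{x\cdot y-v(y): y\in D_j\cap\overline{\Omega^*}\},\qquad j=1,\dots,l.
\]
Then $u_j\le u$. Equality holds at $x\in\Omega$ exactly when $T(x)$ meets $D_j$, and in that case the maximizers are the points of $T(x)\cap D_j$.

\begin{lemma}\label{lem:branches}
If $B\subset\Omega$ is a small disc centred at $x_0$, then $u=\max_ju_j$ in $B$ and
\begin{equation}\label{eq:branches}
A\cap B=\bigcup_{i\ne j}\{x\in B: u_i(x)=u_j(x)=u(x)\}.
\end{equation}
If $x\in B$ and $u_j(x)=u(x)$, then $u_j$ is differentiable at $x$ and $T(x)\cap D_j=\{Du_j(x)\}$.
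\end{lemma}

\begin{proof}
By upper semicontinuity of $\partial u$, we have $T(x)\subset\bigcup_jD_j$ for $x\in B$. In view of \eqref{eq:envelope}, it remains to show that $T(x)$ has at most one point in each $D_j$.

Suppose that $p\ne q$ lie in $T(x)\cap D_j$. Then $x\in A$ and $x\ne x_0$, so $p,q\ne a_j$ by Lemma \ref{lem:basic}(ii). By \eqref{eq:contact}, $a_j$ is a vertex, $p$ and $q$ lie on the two edges ending there, and $[p,q]$ lies in the closed sector $D_j\setminus\Omega^*$. So this sector has opening at most $\pi$, and each of its radii meets $[p,q]$. For $i\ne j$, the segment $[a_j,a_i]\subset\partial u(x_0)$ also misses $\Omega^*$, and therefore contains one of these radii. Thus $\partial u(x_0)$ meets $\partial u(x)$, contrary to Lemma \ref{lem:basic}(ii).
\end{proof}

\begin{proposition}\label{prop:smooth}
$A$ is a smooth curve near every $x_0\in A\setminus\Sigma$.
\end{proposition}

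\begin{proof}
Here $l=2$, and $a_1,a_2$ are interior points of two edges. By Lemmas \ref{lem:branches} and \ref{lem:implicit}, the set $A\cap B=\{u_1=u_2\}\cap B$ is a $C^1$ curve with normal
\begin{equation}\label{eq:normal}
y^1(x)-y^2(x),\qquad\text{where } y^j(x):=Du_j(x)\in\partial u(x).
\end{equation}
Each $y^j$ is a continuous map from $A\cap B$ into the edge through $a_j$, and $B$ contains no point of $\Sigma$. The normal $a_1-a_2$ at $x_0$ is parallel to neither edge. Otherwise $[a_1,a_2]\subset\partial u(x_0)$ would contain a piece of an edge, contrary to \eqref{eq:contact}.

We show by induction that $A$ is of class $C^{k,1/2}$ near every point of $A\setminus\Sigma$. This holds for $k=0$. If it holds for $k$, then Proposition \ref{prop:edge} shows that $y^1$ and $y^2$ are of class $C^{k,1/2}$ near $x_0$. So is the normal \eqref{eq:normal}, and hence $A$ is of class $C^{k+1,1/2}$ near $x_0$.
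\end{proof}

\begin{proposition}\label{prop:arcs}
For every $x_0\in\Sigma$ and every small disc $B$ centred at $x_0$, the set $A\cap B$ consists of $x_0$ and finitely many Lipschitz curves issuing from $x_0$.
\end{proposition}

\begin{proof}
By \eqref{eq:finite}, we may assume that $B\cap\Sigma=\{x_0\}$. For $i\ne j$, Lemma \ref{lem:implicit} shows that $\{u_i=u_j\}\cap B\setminus\{x_0\}$ consists of two Lipschitz arcs issuing from $x_0$. Let $\Gamma$ be one of them. The set $\Gamma'=\Gamma\cap\{u_i=u\}$ is closed in $\Gamma$.

It is also open in $\Gamma$. Indeed, a point $x\in\Gamma'$ lies in $A\setminus\Sigma$, so $T(x)$ meets no disc other than $D_i$ and $D_j$. Hence $u_k<u$ near $x$ for all $k\ne i,j$, and $u=\max\{u_i,u_j\}$ near $x$.

Thus $\Gamma'$ is empty or all of $\Gamma$. By \eqref{eq:branches}, $A\cap B\setminus\{x_0\}$ is the union of some of these finitely many arcs.
\end{proof}

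\begin{proof}[Proof of Theorem \ref{thm:complete}]
Combine \eqref{eq:finite} with Propositions \ref{prop:smooth} and \ref{prop:arcs}.
\end{proof}

\begin{remark}
Passing to the closure of $A$ in $\Omega$ adds at most $N$ points. Indeed, if $x_0\in\Omega\setminus A$ and $Du(x_0)$ is not a vertex, then for $x$ near $x_0$ the set $T(x)$ meets at most one edge, so $x\notin A$ by \eqref{eq:contact}.
\end{remark}

\section{The free boundary in partial transport}\label{sec:partial}

Assume the hypotheses of Theorem \ref{thm:partial}, with $\Omega\subset\{x_1<0\}$ and $\Omega^*\subset\{x_1>0\}$. Let $\gamma$ be the optimal plan and put $h(x):=\frac12|x|^2$. We use the following description from \cite{CM}, whose short derivation is recalled in the Appendix.

\begin{proposition}\label{prop:CM}
There is a continuous function $\theta$ on $\overline{\Omega^*}$ such that, with
\begin{equation}\label{eq:w}
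w(x):=\max\{x\cdot y-\theta(y): y\in\overline{\Omega^*}\},
\end{equation}
the active region is $U=\Omega\cap\{w>h\}$ and $\gamma=(\mathrm{Id}\times Dw)_\sharp\chi_U$. The second marginal of $\gamma$ is $\chi_V$ for an open set $V\subset\Omega^*$, and
\begin{equation}\label{eq:ball}
\Omega^*\cap B_{|x-y|}(x)\subset V\qquad\text{for all }(x,y)\in\spt\gamma.
\end{equation}
\end{proposition}

The function $w-h$ is strictly increasing in $x_1$ on $\{x_1<0\}$. Hence $\F=\Omega\cap\{w=h\}$, and this is a null set. Therefore \eqref{eq:push} holds with
\[
u:=\max\{w,h\},\qquad Y:=V\cup\big(\Omega\cap\{w<h\}\big),
\]
and Sections \ref{sec:prelim} and \ref{sec:edge} apply. For $x\in\F$, set
\[
P(x):=\partial u(x)\cap\overline{\Omega^*}.
\]
Both $w$ and $h$ touch $u$ from below at $x$. So $P(x)$ contains every maximizer in \eqref{eq:w}, and $x\in\partial u(x)$. In particular, $u$ is not differentiable at $x$. The next lemma adapts the interior ball argument of \cite[Lemma 6.8]{CM}, as in \cite{CLL}.

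\begin{lemma}\label{lem:filled}
Let $x\in\F$. Every $z\in P(x)$ has a neighbourhood whose intersection with $\Omega^*$ lies in $V$. Consequently, $\partial u(x)$ misses $\Omega^*$ and meets each closed edge in at most one point.
\end{lemma}

\begin{proof}
Let $x'=x+t(z-x)$, with $0<t<1$ so small that $x'\in\Omega$. Then
\[
u(x')\ge h(x)+z\cdot(x'-x)=h(x')+(t-t^2/2)|z-x|^2>h(x').
\]
So $x'\in U$, and there is $y\in\partial u(x')$ with $(x',y)\in\spt\gamma$. We have $y\ne z$ by Lemma \ref{lem:basic}(ii), and $(y-z)\cdot(z-x')\ge0$ by monotonicity, since $z-x'$ is a positive multiple of $x'-x$. Hence $|y-x'|>|z-x'|$, and \eqref{eq:ball} gives the first assertion. The second now follows from Lemma \ref{lem:segment}.
\end{proof}

Define
\[
\Sigma_\F:=\{x\in\F: P(x)\text{ contains a vertex or has at least two points}\}.
\]

\begin{lemma}\label{lem:finiteF}
The set $\Sigma_\F$ is finite.
\end{lemma}

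\begin{proof}
Let $N$ be the number of edges of $\Omega^*$. At most $N$ of the sets $P(x)$ contain a vertex. Take distinct points $x^1,\dots,x^n$ among the other points of $\Sigma_\F$, and choose $\delta>0$ so that they all lie in $\{x_1<-\delta\}$. For each $j$, pick $p\ne q$ in $P(x^j)$, and let $z$ be the point of $[x^j,p]$ on the line $\{x_1=-\delta\}$. Put $K_j:=\conv\{p,q,z\}\subset\partial u(x^j)$. For large $R$, Lemma \ref{lem:count} applies to these sets and to the union of $\Omega^*$ with the rectangle $(-\delta-1,-\delta)\times(-R,R)$. It gives $n\le2N+4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:partial}]
Let $x_0\in\F\setminus\Sigma_\F$, so that $P(x_0)=\{a\}$ with $a$ interior to an edge $e$. For $x\in\F$ near $x_0$, upper semicontinuity of $\partial u$ and Lemma \ref{lem:filled} show that $P(x)$ is a single point $y(x)\in e$, which depends continuously on $x$. In particular, $x\notin\Sigma_\F$. By \eqref{eq:envelope}, $w$ is differentiable at $x$ and $Dw(x)=y(x)$. By Lemma \ref{lem:implicit}, $\F$ is a $C^1$ curve near $x_0$, with normal $y(x)-x$.

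The segment $[x_0,a]\subset\partial u(x_0)$ meets $e$ only at $a$, so the normal at $x_0$ is not parallel to $e$. By Lemma \ref{lem:filled}, $Y$ contains a half-disc centred at $a$ with diameter in $e$. So Proposition \ref{prop:edge} applies. If $\F$ is of class $C^{k,1/2}$ near $x_0$, then so are $y(x)$ and the normal, and hence $\F$ is of class $C^{k+1,1/2}$ near $x_0$. By induction, $\F$ is smooth near every point outside the finite set $\Sigma_\F$.
\end{proof}

\section{Analyticity}\label{sec:analytic}

We continue the curve into the complex domain by solving a differential equation, an idea that goes back to Lewy \cite{Le}.

\begin{theorem}
The curves $A\setminus\Sigma$ and $\F\setminus\Sigma_\F$ are real analytic.
\end{theorem}

\begin{proof}
Let $x_0\in A\setminus\Sigma$, translate so that $x_0=0$, and use the notation of Proposition \ref{prop:smooth}. For $z\in\C^2$ write $z^\perp=(-z_2,z_1)$, and extend the dot product bilinearly. Let $\nu_j$ be the inner normal of the edge through $a_j$. Choose its unit tangent $\tau_j$ so that $\tau_j\cdot(a_1-a_2)^\perp>0$. Let $F_j$ be the function given by Lemma \ref{lem:holo} at $a_j$. Since $A$ is smooth, Privalov's theorem shows that $F_j$ is smooth up to the real axis near $0$. Extend it smoothly to a neighbourhood of $0$ in $\C$. For $z\in\C^2$ near $0$, set
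\[
H_j(z):=a_j+\big(F_j(\tau_j\cdot z)-i\,\nu_j\cdot z\big)\tau_j,\qquad Z:=(H_1-H_2)^\perp.
\]
By \eqref{eq:holo}, $H_j=y^j$ on $A$, so $Z$ restricts to a real non-vanishing tangent field of $A$. The differential $DZ(z)$ is complex linear whenever
\begin{equation}\label{eq:wedge}
\Imag(\tau_j\cdot z)\ge0,\qquad j=1,2.
\end{equation}

Parametrize $A$ by $x'(s)=Z(x(s))$ with $x(0)=0$. For small $(s,t)$, let $X(s,t)$ solve
\[
\partial_tX=iZ(X),\qquad X(s,0)=x(s).
\]
Since $\partial_t\Imag(\tau_j\cdot X)=\Real(\tau_j\cdot Z(X))>0$, the point $X(s,t)$ satisfies \eqref{eq:wedge} for $t\ge0$. For such $t$, the function $E:=\partial_sX-Z(X)$ therefore solves $\partial_tE=iDZ(X)E$. It vanishes at $t=0$, so it vanishes for all small $t\ge0$. Thus $\partial_tX=i\partial_sX$, and $X$ is holomorphic in $s+it$ for $t>0$. As $X$ is real for $t=0$, Schwarz reflection shows that $x(s)$ is analytic.

For the free boundary, take $a_1=a$, $a_2=x_0$ and $H_2(z)=z$, and impose \eqref{eq:wedge} only for $j=1$. The rest is unchanged.
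\end{proof}

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{prop:CM}]
We use the reservoir construction of \cite[Section 2]{CM}. Adjoin an isolated point $\infty$ of mass $|\Omega^*|-m$ to $\overline\Omega$, and one of mass $|\Omega|-m$ to $\overline{\Omega^*}$. Extend $c(x,y)=\frac12|x-y|^2$ by $c(x,\infty)=c(\infty,y)=0$ and $c(\infty,\infty)=1$. Sending the unused mass to and from $\infty$ extends $\gamma$ to a complete plan $\hat\gamma$. This plan is optimal: any competitor moves mass at least $m$ from $\Omega$ to $\Omega^*$, and so costs at least as much as $\gamma$.

By Kantorovich duality for a continuous cost on compact spaces \cite[Chapter 5]{Vi}, there are continuous $\varphi,\psi$ such that $\varphi(x)+\psi(y)\le c(x,y)$, with equality on $\spt\hat\gamma$. Normalize so that $\psi(\infty)=0$, and put $\theta:=h-\psi$. On $\overline\Omega$ we then have $\varphi\le0$ and
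\[
h(x)-w(x)=\min_{y\in\overline{\Omega^*}}\big(c(x,y)-\psi(y)\big)\ge\varphi(x).
\]
If $(x,y)\in\spt\gamma$, then $h(x)-w(x)=\varphi(x)\le0$ and $y\in\partial w(x)$. If $(x,\infty)\in\spt\hat\gamma$, then $h(x)-w(x)\ge\varphi(x)=0$. The set $\Omega\cap\{w=h\}$ is null, because $w-h$ is strictly increasing in $x_1$ on $\{x_1<0\}$. This gives the formulas for $U$ and $\gamma$.

By symmetry, the second marginal is $\chi_V$, where
\[
V=\Big\{y\in\Omega^*:\min_{x\in\overline\Omega}\big(c(x,y)-\varphi(x)\big)<-\varphi(\infty)\Big\}.
\]
Finally, let $(x,y)\in\spt\gamma$ and $y'\in\Omega^*\cap B_{|x-y|}(x)$. Then
\[
c(x,y')-\varphi(x)<c(x,y)-\varphi(x)=\psi(y)\le-\varphi(\infty),
\]
so $y'\in V$.
\end{proof}

\end{document}
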